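\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ot}{\otimes}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Twisted unipotent groups and differential operators]{Twisted unipotent groups and invariant differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex unipotent algebraic group and $J$ a Hopf $2$-cocycle for $G$ with support $T$. We give a short proof of the theorem of Brown and Gelaki that ${}_J\cO(G)_J$ is an involutive Calabi-Yau Hopf algebra which is a crossed product of a coideal subalgebra with the enveloping algebra of $\mathrm{Lie}(T)$. The proof rests on one observation: in a suitable gauge, the left and right multiplications of the Weyl algebra $\cO(T)_J$ generate the ring of differential operators on $T$. In the same gauge the antipode is undeformed, and the finite dimensional simple modules are easily determined.
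\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a unipotent algebraic group over $\C$ of dimension $n$. A Hopf $2$-cocycle $J$ for $G$ deforms the multiplication of the coordinate ring $\cO(G)$ in two ways: on one side, giving an algebra $\cO(G)_J$, and on both sides, giving a cotriangular Hopf algebra ${}_J\cO(G)_J$ with $R$-form $R=J_{21}^{-1}*J$. Up to gauge equivalence, $J$ is pulled back from a closed subgroup $T$ on which $R$ is nondegenerate, the \emph{support} of $J$. We write $\ft$ for the Lie algebra of $T$. The definitions are recalled in \S\ref{prelims}.

These cocycles were classified by Etingof and Gelaki \cite{EG}. The one-sided twists were described by Gelaki \cite{G1}, and the two-sided twists by Gelaki \cite{G2} and by Brown and Gelaki \cite{BG}. Our aim is to give a simpler proof of the main structure theorem of \cite{BG}, which is Theorem \ref{main} below. The other theorems in the introduction of \cite{BG} follow with little extra work, so we prove them too. No result of \cite{BG} is used.

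\subsection{Hopf algebraic structure}
We begin with the basic properties, which are those of \cite[Theorem 1.1]{BG}.

\begin{theorem}\label{basic}{\rm (Propositions \ref{ore}, \ref{poly})}
Let $J$ be a Hopf $2$-cocycle for $G$, and let $H={}_J\cO(G)_J$.
\begin{enumerate}
\item $H$ is an $n$-step iterated Hopf Ore extension of derivation type, with derivations given by (\ref{der}).
\item The coradical filtrations of $H$ and $\cO(G)$ have the same associated graded Hopf algebra.
\item $H$ is a noetherian domain of Gelfand-Kirillov and global dimension $n$. It is Auslander regular, Artin-Schelter regular and GK-Cohen-Macaulay.
\item All prime ideals of $H$ are completely prime.
\item The augmentation ideal $H^+$ has a regular polycentral sequence of $n$ generators. \qed
\end{enumerate}
\end{theorem}

The deeper structure comes from the algebra map
$$\Psi:{}_J\cO(G)_J\to\cO(G)^*,\qquad a\mapsto R(a,-).$$
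The algebra $\cO(T)_J$ is a Weyl algebra, so each $x\in\ft$ acts on it as the commutator with a unique function $w_x$ vanishing at $1$. We call $J$ \emph{standard} if the powers of every $w_x$ in $\cO(T)_J$ are its ordinary powers. For such $J$ we write $U(\ft)^J$ for $U(\ft)$ with the coproduct $J^{-1}*\Delta(-)*J$. The next result is \cite[Theorems 1.3 and 4.9]{BG}, with the dependence on the gauge made explicit.

\begin{theorem}\label{main}{\rm (Theorems \ref{minimal}, \ref{crossed}, Propositions \ref{antipode}, \ref{poly})}
Let $J$ be a Hopf $2$-cocycle for $G$ with support $T$, and let $H={}_J\cO(G)_J$.
\begin{enumerate}
\item $J=J_0^\chi$ for a standard cocycle $J_0$ and a gauge transformation $\chi\in\cO(T)^*$. Then $\im\Psi=\chi U(\ft)\chi^{-1}$, and there is a Hopf algebra isomorphism
$${}_J\cO(T)_J\cong(U(\ft)^{J_0})^{\rm cop},$$
which is induced by $\Psi$ when $J=J_0$.
\item $\cO(G/T)$ is a left coideal subalgebra of $H$, denoted ${}_J\cO(G/T)$, and for an invertible $2$-cocycle $\sigma$,
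$$H\cong{}_J\cO(G/T)\#_\sigma\,{}_J\cO(T)_J\cong{}_J\cO(G/T)\#_\sigma\,(U(\ft)^{J_0})^{\rm cop}.$$
\item The radical of $R$ is $\cO(G/T)^+\cdot H=\cO(T\backslash G)^+\cdot H$.
\item $\cO(T\backslash G/T)$ is central in $H$.
\item The antipode $S^J$ of $H$ is an involution, and $H$ is Calabi-Yau. If $J$ is standard, then $S^J$ equals the antipode of $\cO(G)$. \qed
\end{enumerate}
\end{theorem}

\subsection{Representation theory}
For $g\in G$ put $Z_g=TgT$, with defining ideal $\cI(Z_g)$, and let $N=N_G(T)$. The following two results contain \cite[Theorems 1.4--1.6]{BG}; the first goes back to \cite{G2}.

\begin{theorem}\label{strata}{\rm (\S\ref{stratsec})}
Let $J$ have support $T$, and let $H={}_J\cO(G)_J$.
\begin{enumerate}
\item $Z_g$ is closed and irreducible, of dimension $2\dim T-\dim(T\cap gTg^{-1})$.
\item $\cI(Z_g)$ is an ideal of $H$, and $H/\cI(Z_g)$ is an affine noetherian domain of GK-dimension $\dim Z_g$. If $T\cap gTg^{-1}=1$, it is the Weyl algebra $A_{\dim T}(\C)$.
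\item Every simple $H$-module is killed by exactly one of the ideals $\cI(Z_g)$. \qed
\end{enumerate}
\end{theorem}

By Theorem \ref{basic}(4), the finite dimensional simple $H$-modules are $1$-dimensional. They therefore form a subgroup $\Gamma$ of the units of $\cO(G)^*$.

\begin{theorem}\label{gamma}{\rm (\S\ref{simples})}
Let $J$ be standard with support $T$. Let $C$ be the group of those $g\in N$ for which $J^g$ and $J$ are gauge equivalent as cocycles for $T$.
\begin{enumerate}
\item $\Gamma=\{g\in G\mid J^g=J\}$, a closed subgroup of $N$, and $C=\Gamma T$.
\item The group of $1$-dimensional ${}_J\cO(T)_J$-modules is $F=\Gamma\cap T$, and $F\cong(\ft/[\ft,\ft])^*$.
\item The sequence $1\to F\to\Gamma\to C/T\to1$ is exact, and $\dim\Gamma=\dim C-\dim[T,T]$.
\item $H/\cI(Z_g)$ has a nonzero finite dimensional module if and only if $g\in C$. For $g\in\Gamma$, its finite dimensional simple modules are the points of $gF$.
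\end{enumerate}
Replacing $J$ by $J^\chi$ replaces $\Gamma$ by $\chi\Gamma\chi^{-1}$. \qed
\end{theorem}

The statements $\im\Psi=U(\ft)$ and $\Gamma\subseteq G$ are formulated in \cite{BG} without a condition on the gauge. Some such condition is necessary, as Example \ref{example} shows. The proof in \cite{BG} works with the cocycle given by Etingof-Kazhdan quantisation. We work with standard cocycles, which exist in every gauge class, and we do not compare the two choices.

\subsection{The method and earlier work}
The difficulty in Theorem \ref{main} lies in part (1). It was stated in \cite[Theorem 3.4]{G2}, with an incomplete proof (see \cite[Remark 4.10]{BG}). In \cite[\S4]{BG}, one inclusion is obtained from Etingof-Kazhdan theory. The other is obtained by an induction on $\dim T$, in which preimages of a basis of $\ft$ are lifted through a cleft extension and then repeatedly corrected.

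Our proof needs neither quantisation theory nor this induction. Let $E$ be the algebra generated by the left and right multiplications of $\cO(T)_J$. The translation invariant operators in $E$ form $\im\Psi$ (Lemma \ref{key}). For standard $J$, two identities for exponentials show that $E$ is the ring of differential operators on $T$ (Proposition \ref{ED}). The invariant differential operators form $U(\ft)$, and the result follows.

Several ingredients are known. The elements $w_x$ come from \cite[\S5]{G1}. Standard cocycles are the twists which Drinfeld \cite{Dr} constructed from the Campbell-Hausdorff product \cite{Gu} on a central extension of $\ft$; see \cite{Sc} for an exposition. Lemmas \ref{key} and \ref{Mp} are forms of the Hopf-Galois calculus behind the Miyashita-Ulbrich action \cite{DT}. That calculus was used by Skryabin \cite[\S2]{Sk} in the finite dimensional case, which is the closest precedent we know, and by Gelaki \cite{G3} to prove that minimal one-sided twists are simple. The deductions in \S\ref{general} follow the lines of \cite{G2,BG}. The new step is the identification of $E$, together with its use to compute $\im\Psi$.

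\subsection{Notation}
We work over $\C$, use Sweedler notation, and write $*$ for convolution, often omitting it inside $\cO(G)^*$. For a subspace $V$ of a Hopf algebra, $V^+=V\cap\ker\epsilon$. The algebra $\cO(G)^*$ contains $G$. It also contains the enveloping algebra of $\mathrm{Lie}(G)$, as the functionals killing a power of $\cO(G)^+$, and $\cO(T)^*$, as the functionals killing $\cI(T)$.

\section{Preliminaries}\label{prelims}

Throughout this section $A=\cO(G)$, with multiplication $m$ and antipode $S$.

\subsection{Unipotent groups}\label{unip}
We use the following textbook facts. A nonzero rational $G$-module has a nonzero fixed vector. The orbits of $G$ on an affine variety are closed \cite[Theorem 17.64]{Mi}. Closed subgroups of $G$ are connected, and each proper one lies in a normal subgroup of codimension $1$. By iterating the last fact, $G\cong\C^k\times T$ as a right $T$-variety, for every closed subgroup $T$.

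The coalgebra $A$ is connected. Hence any linear map from $A$ to an algebra which sends $1$ to $1$ is convolution invertible \cite[Lemma 5.2.10]{M}.

We let $G$ act on $A$ by left translations, $(g.a)(h)=a(g^{-1}h)$, and \emph{equivariant} refers to this action. For $f\in A^*$ put
$$\widehat f(a)=\sum a_1f(a_2).$$
Then $f\mapsto\widehat f$ is an isomorphism from $A^*$ onto the algebra of equivariant operators on $A$, with inverse $P\mapsto\epsilon P$.

\subsection{Hopf $2$-cocycles}
A \emph{Hopf $2$-cocycle} for $G$ is a convolution invertible $J\in(A\ot A)^*$ such that
$$a\star b=\sum a_1b_1J(a_2,b_2)$$
is an associative product with identity $1$. The resulting algebra is $A_J$, and $G$ acts on it by automorphisms. The algebra ${}_JA$ is defined similarly, with product $\sum J^{-1}(a_1,b_1)a_2b_2$. The Hopf algebra $H={}_JA_J$ has the coalgebra structure of $A$, and
\begin{equation}\label{mult}
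a\cdot b=\sum J^{-1}(a_1,b_1)a_2b_2J(a_3,b_3),\qquad S^J=Q^{-1}*S*Q,
\end{equation}
where $Q(a)=\sum J(Sa_1,a_2)$. The form $R=J_{21}^{-1}*J$ satisfies
\begin{equation}\label{Rform}
R(a\cdot b,c)=\sum R(a,c_1)R(b,c_2),\qquad R(a,b\cdot c)=\sum R(a_1,c)R(a_2,b),
\end{equation}
and $R(S^Ja,b)=R(b,a)$; see \cite[Chapter 2]{Ma}. In particular the map $a\mapsto R(-,a)$ used in \cite{BG} is $\Psi S^J$, and has the same kernel and image as $\Psi$. This kernel is the \emph{radical} of $R$, and $J$ is \emph{minimal} if it is zero.

A \emph{gauge transformation} is an element $\chi\in A^*$ with $\chi(1)=1$. These form a group, which acts on cocycles on the left by
$$J^\chi=(\chi m)*J*(\chi^{-1}\ot\chi^{-1}).$$

\begin{lemma}\label{gauge}
Let $J,J'$ be Hopf $2$-cocycles and $\chi$ a gauge transformation.
\begin{enumerate}
\item $\widehat\chi:A_J\to A_{J'}$ is an algebra isomorphism if and only if $J'=J^\chi$.
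\item $\chi$ is a character of ${}_JA_J$ if and only if $J^\chi=J$.
\item The map $c_\chi=\chi*\mathrm{id}*\chi^{-1}$ is a Hopf algebra isomorphism ${}_{J^\chi}A_{J^\chi}\to{}_JA_J$. The map $\Psi$ belonging to $J^\chi$ is $a\mapsto\chi\Psi(c_\chi a)\chi^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (1) reads $m*(\chi m)*J=m*J'*(\chi\ot\chi)$, and that in (2) reads $J^{-1}*(\chi m)*J=\chi\ot\chi$. For (3), substituting $J^\chi$ for $J$ conjugates both $J^{-1}*m*J$ and $R$ by $\chi\ot\chi$.
\end{proof}

We take two results about cocycles from the literature.

\begin{theorem}\label{weyl}{\rm (\cite[Theorems 3.1 and 4.7]{G1})}
\begin{enumerate}
\item Every Hopf $2$-cocycle for $G$ is gauge equivalent to the pullback of a minimal cocycle for a closed subgroup $T$.
\item If $J$ is minimal for the unipotent group $T$, then $\cO(T)_J$ is a Weyl algebra of GK-dimension $\dim T$, and ${}_J\cO(T)$ is isomorphic to its opposite. \qed
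\end{enumerate}
\end{theorem}

We say that $J$ \emph{has support $T$} if it is such a pullback. By Lemma \ref{gauge}(3), assuming this does not change the isomorphism class of $H$. We then write $\pi:A\to\cO(T)$ for restriction, and call a subspace of $A$ \emph{stable} if it is preserved by the left and right translations by $T$.

\begin{lemma}\label{stable}
Let $J$ have support $T$.
\begin{enumerate}
\item If $V$ and $V'$ are stable, then $V\cdot V'=VV'$. In particular, stable ideals of $A$ are ideals of $H$.
\item If $I$ is a stable ideal and $f$ is $(T\times T)$-invariant modulo $I$, then $f\cdot a\equiv fa\equiv a\cdot f$ modulo $I$ for all $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $J^{\pm1}$ factor through $\pi\ot\pi$. For $v\in V$, the tensor $\sum\pi(v_1)\ot v_2\ot\pi(v_3)$ lies in $\cO(T)\ot V\ot\cO(T)$. So (1) follows from (\ref{mult}) and the inverse formula $ab=\sum J(a_1,b_1)\,a_2\cdot b_2\,J^{-1}(a_3,b_3)$. For $f$ as in (2), the corresponding tensor is $1\ot f\ot1$ modulo $\cO(T)\ot I\ot\cO(T)$, and (\ref{mult}) applies again.
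\end{proof}

\section{The Ore extension structure}

A central series of $G$ gives Hopf subalgebras $A_i=\C[X_1,\dots,X_i]$ of $A=\cO(G)$, with $A_n=A$ and
$$\Delta(X_i)-X_i\ot1-1\ot X_i\in A_{i-1}\ot A_{i-1}.$$
By (\ref{mult}), each $A_i$ is also a Hopf subalgebra $H_i$ of $H$.

\begin{proposition}\label{ore}
For $X=X_i$ we have $H_i=H_{i-1}[X;\partial]$, where
\begin{equation}\label{der}
\partial(b)=\sum\bigl(J^{-1}(X_{(1)},b_1)J(X_{(3)},b_3)-J^{-1}(b_1,X_{(1)})J(b_3,X_{(3)})\bigr)X_{(2)}b_2 .
\end{equation}
Here the Sweedler indices of $X$ are in parentheses. Parts (1)--(4) of Theorem \ref{basic} hold.
\end{proposition}

\begin{proof}
Let $F_k=\sum_{j\le k}X^jA_{i-1}$. For $a\in A_{i-1}$, the iterated coproduct of $X^ka$ is $\sum a_1\ot X^ka_2\ot a_3$ modulo $A\ot F_{k-1}\ot A$. Hence, for $a,b\in A_{i-1}$,
$$(X^ka)\cdot(X^lb)\equiv X^{k+l}(a\cdot b)\pmod{F_{k+l-1}}.$$
So the twisted powers of $X$ are a basis of $H_i$ over $H_{i-1}$, and $\partial(b)=X\cdot b-b\cdot X$ lies in $H_{i-1}$. Expanding this commutator gives (\ref{der}), and proves (1).

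Similarly, let $(C_k)$ be the coradical filtration. The iterated coproduct of $a\in C_k$ is $1\ot a\ot1$ modulo $A\ot C_{k-1}\ot A$. Thus $a\cdot b\equiv ab$ modulo $C_{k+l-1}$ for $b\in C_l$, proving (2).

The properties in (3) hold for every $n$-step iterated Hopf Ore extension of $\C$ \cite[Theorem 3.2]{BOZZ}, and (4) holds for every iterated Ore extension of $\C$ of derivation type \cite{L}.
\end{proof}

\section{The minimal case}\label{minsec}

In this section $J$ is a minimal cocycle for a unipotent group $T$ of dimension $d$, and $A=\cO(T)$.

\subsection{Multiplication operators}
Put $\lambda_a(b)=a\star b$ and $\rho_a(b)=b\star a$, and let $E\subseteq\mathrm{End}(A)$ be the algebra spanned by the operators $\rho_c\lambda_a$. The identity map $\iota:A\to A_J$ has a convolution inverse $\bar\iota$, by \S\ref{unip}.

\begin{lemma}\label{key}
A functional $f\in A^*$ lies in $\im\Psi$ if and only if $\widehat f\in E$.
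\end{lemma}

\begin{proof}
Since $A$ is commutative and $J=J_{21}*R$, we have $a\star b=\sum b_1\star a_1\,R(a_2,b_2)$. That is,
\begin{equation}\label{comm}
\lambda_a=\sum\rho_{a_1}\widehat{\Psi(a_2)}.
\end{equation}
The map $\rho:A\to E$ is convolution invertible, so (\ref{comm}) gives $\widehat{\Psi(a)}=(\rho^{-1}*\lambda)(a)\in E$.

Conversely, let $\widehat f\in E$. By (\ref{comm}), $\widehat f=\sum_i\rho_{c_i}\widehat{f_i}$ with $c_i\in A$ and $f_i\in\im\Psi$. In the convolution algebra $\mathrm{Hom}(A,A_J)$ this says
$$\iota*\bigl(f(-)1\bigr)=\iota*\Bigl(\sum_if_i(-)c_i\Bigr).$$
Cancelling $\iota$ and applying $\epsilon$, we get $f=\sum_i\epsilon(c_i)f_i\in\im\Psi$.
\end{proof}

\subsection{Standard cocycles}
A Weyl algebra has centre $\C$, and all its derivations are inner \cite[Lemma 4.6.8]{Dix}. So, by Theorem \ref{weyl}(2), for each $x\in\ft$ there is a unique $w_x\in A^+$ with
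$$x.a=w_x\star a-a\star w_x\qquad(a\in A).$$
The map $x\mapsto w_x$ is linear and injective, and $[w_x,w_{x'}]\in w_{[x,x']}+\C$. Thus $L=\C1\oplus\{w_x\mid x\in\ft\}$ is a $T$-submodule and a Lie subalgebra of $A_J$. It is a central extension of $\ft$, hence nilpotent.

Fix a basis $x_1,\dots,x_d$ of $\ft$ with $[\ft,x_j]\subseteq\sum_{i<j}\C x_i$, and put $w_0=1$ and $w_j=w_{x_j}$. Let $y_1,\dots,y_d$ be indeterminates, let $y=\sum y_jx_j$, and set
$$e(y)=\sum_{k\ge0}\frac{w_y^{\star k}}{k!}\in A[[y_1,\dots,y_d]].$$
Operators on $A$ act on such series coefficientwise.

\begin{lemma}\label{Mp}
For every polynomial $p(y)$ there is $M_p\in E$ with $M_p\,e(y)=p(y)e(y)$.
\end{lemma}

\begin{proof}
For every $a\in A$,
$$e(-y)\star a\star e(y)=\exp(-y).a=\sum a_1(\exp y)\,a_2 .$$
Since $\exp:\ft\to T$ is an isomorphism of varieties, $p(y)=b(\exp y)$ for some $b\in A$. Then
$$\sum b_1\star e(y)\star\bar\iota(b_2)=\sum b_1(\exp y)\,e(y)\star b_2\star\bar\iota(b_3)=p(y)e(y).$$
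So we may take $M_p=\sum\lambda_{b_1}\rho_{\bar\iota(b_2)}$.
\end{proof}

\begin{definition}
The cocycle $J$, and its pullback to any larger group, are \emph{standard} if $w_x^{\star k}=w_x^k$ for all $x\in\ft$ and $k\ge0$. \qed
\end{definition}

\begin{proposition}\label{std}
$A$ is the polynomial algebra on $w_1,\dots,w_d$, and $A_J=U(L)/\langle w_0-1\rangle$. Moreover $J=J_0^\chi$ with $J_0$ standard.
\end{proposition}

\begin{proof}
The group $T$ acts on the affine space $Y=\{\xi\in L^*\mid\xi(w_0)=1\}$, which has coordinates $z_j(\xi)=\xi(w_j)$. Symmetrisation $\mathrm{Sym}(L)\to A_J$ is equivariant and kills the ideal generated by $w_0-1$. So it induces an equivariant linear map
$$s:\cO(Y)\to A,\qquad s\bigl(\exp\textstyle\sum y_jz_j\bigr)=e(y).$$
By Lemma \ref{Mp}, $M_p\,s=s\,p(\partial/\partial z)$. Hence $\ker s$ is closed under differentiation. As $s(1)=1$, the map $s$ is injective, and so $\cO(Y)^T=\C$.

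It follows that $Y$ is a single orbit, since the ideal of a proper closed orbit would contain a nonzero invariant. As $\dim Y=\dim T$, the stabilisers are finite, hence trivial. So the orbit map of $\epsilon|_L$ is an isomorphism $T\to Y$. Its comorphism $\theta$ is equivariant and sends $z_j$ to the function $t\mapsto\epsilon(t^{-1}.w_j)=w_j(t)$. Thus $A$ is the polynomial algebra on the $w_j$.

The equivariant operator $s\theta^{-1}$ fixes $1$, so it is $\widehat\chi$ for a gauge transformation $\chi$. In particular $s$ is bijective, and the Poincar\'e-Birkhoff-Witt theorem gives the presentation of $A_J$. Finally, put $J_0=J^{\chi^{-1}}$. By Lemma \ref{gauge}, $J_0$ is minimal and $\widehat\chi:A_{J_0}\to A_J$ is an equivariant algebra isomorphism. It fixes each $w_x$ and sends $w_x^k$ to $w_x^{\star k}$, so $J_0$ is standard.
\end{proof}

\subsection{The image of $\Psi$}
Let $m_j$ be ordinary multiplication by $w_j$, so that $m_0=\mathrm{id}$, and let $\partial_j=\partial/\partial w_j$ for $j\geq1$. These operators generate the ring $\cD$ of differential operators on $T$.

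\begin{proposition}\label{ED}
If $J$ is standard, then $E=\cD$.
\end{proposition}

\begin{proof}
Now $e(y)$ is also the ordinary exponential of $w_y$. Its coefficients form a basis of $A$, so an operator is determined by its effect on $e(y)$. In particular,
\begin{equation}\label{const}
p(\partial)=M_p\in E\quad\text{for every polynomial }p.
\end{equation}

We compute $\partial e(y)/\partial y_i$ using each of the two products. With $\varphi(u)=(e^u-1)/u$, the usual formula for the derivative of a noncommutative exponential gives
$$m_i\,e(y)=\varphi(\ad w_y)(w_i)\star e(y)=e(y)\star\varphi(-\ad w_y)(w_i).$$
This holds trivially for $i=0$ as well. Write $\varphi(\ad w_y)(w_i)=\sum_{j=0}^dp_{ij}(y)w_j$. Since $L$ is nilpotent, $(p_{ij})$ is a unitriangular matrix of polynomials, and so is its inverse $(q_{ij})$. Therefore
\begin{equation}\label{three}
m_i=\sum_j\lambda_{w_j}\,p_{ij}(\partial),\qquad
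\lambda_{w_i}=\sum_jm_j\,q_{ij}(\partial),\qquad
\rho_{w_i}=\sum_jm_j\,q_{ij}(-\partial).
\end{equation}
The first formula and (\ref{const}) give $\cD\subseteq E$. The other two give $E\subseteq\cD$, because the $w_i$ generate $A_J$.
\end{proof}

\begin{theorem}\label{minimal}
If $J$ is standard, then $\Psi$ is a Hopf algebra isomorphism from ${}_JA_J$ onto $(U(\ft)^J)^{\rm cop}$. If $J=J_0^\chi$ with $J_0$ standard, then $\im\Psi=\chi U(\ft)\chi^{-1}$ and ${}_JA_J\cong(U(\ft)^{J_0})^{\rm cop}$.
\end{theorem}

\begin{proof}
Let $J$ be standard. By Lemma \ref{key} and Proposition \ref{ED}, $f\in\im\Psi$ if and only if $\widehat f\in\cD$. If $\widehat f\in\cD$, then $f=\epsilon\widehat f$ kills a power of $A^+$, so $f\in U(\ft)$. The converse holds because $\widehat x$ is a vector field for $x\in\ft$. Thus $\im\Psi=U(\ft)$.

Minimality says that $\Psi$ is injective. By (\ref{Rform}), it is an algebra map and
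$$J^{-1}*\Delta(\Psi(a))*J=\sum\Psi(a_2)\ot\Psi(a_1).$$
So the twisted coproduct maps $U(\ft)$ into $U(\ft)\ot U(\ft)$, and $\Psi$ is a Hopf algebra isomorphism as stated. The last sentence follows from Lemma \ref{gauge}(3).
\end{proof}

\subsection{The antipode}
The proof of the next result is an algebraic version of the identity $\int a\star b=\int ab$, familiar for the Moyal product.

\begin{proposition}\label{antipode}
If $J$ is standard, then $Q=\epsilon$, and hence $S^J=S$.
\end{proposition}

\begin{proof}
Let $P\mapsto P^\dagger$ be the anti-automorphism of $\cD$ which fixes functions and negates each $\partial_j$. For $j\ge1$, the polynomial $q_{ij}$ does not involve $y_j$. Indeed, it is the $w_j$-coordinate of $\varphi(\ad w_y)^{-1}(w_i)$, which can be computed in $L/\sum_{k<j}\C w_k$, where $w_j$ is central. So $m_j$ commutes with $q_{ij}(\partial)$, and (\ref{three}) gives $\rho_{w_i}^\dagger=\lambda_{w_i}$. Hence $\rho_a^\dagger=\lambda_a$ for all $a\in A$.

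For $x\in\ft$, the vector field $\widehat x$ has divergence zero, since its flow consists of polynomial automorphisms, whose Jacobians must equal $1$. So $\widehat x^{\,\dagger}=-\widehat x$, and $\widehat u^{\,\dagger}=\widehat{uS}$ for all $u\in U(\ft)$, where $uS$ is the composite of $u$ with $S$.

Now $\rho_a(b)=\sum a_1\widehat{u_{a_2}}(b)$, where $u_a=J(-,a)=\epsilon\rho_a$ lies in $U(\ft)$ because $\rho_a\in\cD$. Therefore
$$a=\lambda_a(1)=\rho_a^\dagger(1)=\sum\widehat{u_{a_2}S}(a_1)=\sum a_1J(Sa_2,a_3).$$
Applying $\epsilon$ gives $Q=\epsilon$.
\end{proof}

\section{The general case}\label{general}

From now on $A=\cO(G)$ and $J$ has support $T$.

\subsection{The crossed product}

\begin{theorem}\label{crossed}
Parts (1)--(4) of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
Restriction is a Hopf algebra surjection $\pi:H\to{}_J\cO(T)_J$, and $R$ is pulled back along $\pi$ from a nondegenerate form. So the radical of $R$ is $\cI(T)$, and (1) follows from Proposition \ref{std} and Theorem \ref{minimal}.

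The right coinvariants of $\pi$ form the left coideal $B=\cO(G/T)$. This is therefore a subalgebra of $H$, and by (\ref{mult}) its product is that of ${}_J\cO(G)$. The projection $G\cong\C^k\times T\to T$ gives a right comodule map ${}_J\cO(T)_J\to H$ sending $1$ to $1$. This map is convolution invertible, so the extension $B\subseteq H$ is cleft. A cleft extension is a crossed product with an invertible cocycle \cite[Theorem 7.2.2]{M}, which proves (2).

The same decomposition of $G$ shows that $\cI(T)=B^+A$, and applying $S$ gives $\cI(T)=\cO(T\backslash G)^+A$. Both $B^+$ and $\cO(T\backslash G)^+$ are stable, so (3) follows from Lemma \ref{stable}(1). Part (4) is Lemma \ref{stable}(2) with $I=0$.
\end{proof}

\subsection{The Calabi-Yau property}
A sequence in a ring is \emph{regular polycentral} if each term is a central non-zero-divisor modulo the ideal generated by its predecessors.

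\begin{proposition}\label{poly}
Theorem \ref{basic}(5) and Theorem \ref{main}(5) hold.
\end{proposition}

\begin{proof}
If $G=T$, then $H\cong U(\ft)$ as augmented algebras, and $x_1,\dots,x_d$ is a regular polycentral sequence generating $U(\ft)^+$. Otherwise $T$ lies in the kernel $K$ of a surjective homomorphism $X:G\to(\C,+)$. The function $X$ is $(T\times T)$-invariant, so $X\cdot a=Xa=a\cdot X$ by Lemma \ref{stable}(2). Thus $X$ is a central non-zero-divisor and $H/X\cdot H={}_J\cO(K)_J$. Induction on $\dim G$ gives Theorem \ref{basic}(5).

The functional $Q$ is pulled back from $T$. So $S^J=S$ for standard $J$ by Proposition \ref{antipode}, and $(S^J)^2=\mathrm{id}$ for all $J$ by Lemma \ref{gauge}(3).

Applying Rees's change of rings lemma to each term of the polycentral sequence shows that $\mathrm{Ext}^n_H(\C,H)$ is the trivial right $H$-module. By \cite[Proposition 4.5]{BZ}, a noetherian Artin-Schelter regular Hopf algebra of dimension $n$ with bijective antipode is twisted Calabi-Yau. Its Nakayama automorphism is the square of the antipode composed with the winding automorphism of the character of this module. For $H$ both factors are the identity.
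\end{proof}

\subsection{Stratification by double cosets}\label{stratsec}

\begin{proof}[Proof of Theorem \ref{strata}]
(1) The set $Z_g$ is an orbit of the unipotent group $T\times T$, with stabiliser isomorphic to $T\cap gTg^{-1}$.

(2) Define $\mu:A\to\cO(T)\ot\cO(T)$ by $\mu(a)(t,t')=a(tgt')$. It is an algebra map with kernel $\cI(Z_g)$, and it respects the left and right coactions of $\cO(T)$. So by (\ref{mult}) it is also an algebra map
$$H\to{}_J\cO(T)\ot\cO(T)_J\cong A_{\dim T}(\C).$$
Hence $H/\cI(Z_g)$ is a domain. When the stabiliser is trivial, $\mu$ is onto. By Theorem \ref{basic}(2), $H/\cI(Z_g)$ and $\cO(Z_g)$ have the same affine commutative associated graded algebra. They therefore have the same GK-dimension \cite[Proposition 6.6]{KL}.

(3) Let $V$ be simple, and let $I$ be maximal among the stable ideals of $A$ which kill $V$. The radical $\sqrt I$ is stable, and by Lemma \ref{stable}(1) one of its powers in $H$ lies in $I$. So $\sqrt I$ kills $V$, and $I=\sqrt I$. The zero set of $I$ contains a double coset $Z$.

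Suppose that $I\ne\cI(Z)$, and choose $f\in\cI(Z)\setminus I$ which is $(T\times T)$-invariant modulo $I$. By Lemma \ref{stable}(2) and Schur's lemma \cite[Proposition 9.1.7]{McCR}, $f$ acts on $V$ as a scalar $c$, and the stable ideal $I+(f-c)A$ kills $V$. Hence $f-c\in I$. Evaluating on $Z$ gives $c=0$, contradicting $f\notin I$. So $I=\cI(Z)$. Uniqueness holds because the ideals of distinct double cosets are comaximal.
\end{proof}

\section{Finite dimensional simple modules}\label{simples}

The description of $\Gamma$ rests on the rigidity of standard cocycles.

\begin{lemma}\label{rigid}
Let $J$ be a standard minimal cocycle for $T$, and let $\chi\in\cO(T)^*$ be a gauge transformation. If $J^\chi$ is standard, then $\chi\in T$. The group $F=\{t\in T\mid J^t=J\}$ is isomorphic to $(\ft/[\ft,\ft])^*$.
\end{lemma}

\begin{proof}
Let $w'_x$ be the elements attached to $J^\chi$. Since $\widehat\chi:\cO(T)_J\to\cO(T)_{J^\chi}$ is an equivariant algebra isomorphism, $\widehat\chi(w_x)=w'_x+\chi(w_x)$. Both cocycles are standard, so
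$$\widehat\chi(w_x^k)=(w'_x+\chi(w_x))^k$$
with ordinary powers on both sides. The $w_x^k$ span the polynomial algebra $\cO(T)$. So $\widehat\chi$ preserves the ordinary product, and $\chi=\epsilon\widehat\chi$ is a point of $T$.

By Lemma \ref{gauge}(1), $t\mapsto\widehat t$ therefore identifies $F$ with the group of equivariant automorphisms of $\cO(T)_J$, and $\widehat t(w_x)=w_x+w_x(t)$ for $t\in F$. Given $c\in\ft^*$, the presentation in Proposition \ref{std} shows that $w_x\mapsto w_x+c(x)$ defines an automorphism exactly when $c([\ft,\ft])=0$. Such an automorphism commutes with each $\ad w_x$, so it is equivariant. Thus the isomorphism of varieties $T\to\ft^*$, $t\mapsto(x\mapsto w_x(t))$, restricts to a group isomorphism $F\to(\ft/[\ft,\ft])^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
For $g\in N$, the cocycle $J^g$ is obtained by transporting $J$ along an automorphism of $T$. It is therefore standard.

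By Lemma \ref{gauge}(2), $\Gamma=\{\chi\mid J^\chi=J\}$. Let $\chi\in\Gamma$; we show that $\chi\in N$. By Lemma \ref{gauge}(3), $\chi$ normalises $\im\Psi=U(\ft)$. Hence $\widehat\chi$ preserves the algebra $B=\cO(G/T)$ of $U(\ft)$-invariants. Also $\widehat\chi$ is an automorphism of $A_J$, and $b\star a=ba$ for $b\in B$ and $a\in A$. Thus
$$\chi(ba)=\epsilon\bigl(\widehat\chi(b)\widehat\chi(a)\bigr)=\chi(b)\chi(a).$$
So $\chi|_B$ is evaluation at a coset $gT$, and $\chi$ kills the ideal $\cI(gT)$ generated by the kernel of $\chi|_B$. In other words, $\chi=g\eta$ with $\eta\in\cO(T)^*$. Now
$$g^{-1}U(\ft)g=\eta U(\ft)\eta^{-1}\subseteq\cO(T)^*,$$
so $g\in N$. Then $J^\eta=J^{g^{-1}}$ is standard, and $\eta\in T$ by Lemma \ref{rigid}. Hence $\chi\in N$.

Next let $g\in C$, say $J^g=J^\eta$ with $\eta\in\cO(T)^*$. Lemma \ref{rigid} gives $\eta\in T$, and $\eta^{-1}g\in\Gamma$. Conversely $T\Gamma\subseteq C$, so $C=T\Gamma=\Gamma T$. This proves (1).

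Part (2) follows from Lemma \ref{rigid} and the case $G=T$ of (1), and (3) follows from (1) and (2). For (4), the finite dimensional simple $H/\cI(Z_g)$-modules are the points of $\Gamma\cap Z_g$. This set is nonempty exactly when $g\in T\Gamma T=C$, and it equals $\Gamma\cap gT=gF$ when $g\in\Gamma$. The last assertion follows from Lemma \ref{gauge}(3).
\end{proof}

\section{An example}

We finish by showing that the conjugations by $\chi$ in Theorems \ref{main} and \ref{gamma} cannot be omitted.

\begin{example}\label{example}
Let $\ft$ have basis $v_1,\dots,v_4$, with nonzero brackets $[v_1,v_2]=v_3$ and $[v_3,v_2]=v_4$, as in \cite[\S7.2]{BG}. The form $v_1^*\wedge v_3^*+v_4^*\wedge v_2^*$ is a nondegenerate $2$-cocycle. So the corresponding group $G=T$ has a minimal cocycle $J$ \cite[Corollary 3.5]{EG}, which we take to be standard.

Here $\dim\Gamma=2$ by Theorem \ref{gamma}, while the centre of $\ft$ has dimension $1$. Choose $v\in\mathrm{Lie}(\Gamma)$ and $x\in\ft$ with $[x,v]\ne0$, and let $\chi=1-x\in\cO(T)^*$. Then
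$$\chi v\chi^{-1}=v-[x,v](1-x)^{-1}.$$
This is not in $U(\ft)$: an equation $[x,v]=u(1-x)$ in $U(\ft)$ forces $u$ to be a scalar, by comparing degrees, and then $u=0$.

Thus, for the minimal cocycle $J^\chi$, the image of $\Psi$ is not contained in $U(\ft)$. Moreover $\chi\exp(v)\chi^{-1}$ is a character of ${}_{J^\chi}\cO(T)_{J^\chi}$ which is not a point of $T$, since its logarithm is not in $\ft$. \qed
\end{example}

\end{document}
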